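\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tS}{\widetilde S}
\newcommand{\Ann}{\operatorname{Ann}}

\title{On the Liouville property for solvable coverings of punctured Riemann surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bounded harmonic functions on regular coverings of a compact Riemann surface with finitely many points removed. Nilpotent coverings carry only constant ones (Lyons and Sullivan), and so do polycyclic coverings when there is no puncture (Kaimanovich). Punctures destroy the moment condition behind the second result. We show that it remains true: a covering whose group is linear over a global field has the Liouville property exactly when this group is virtually solvable. We also determine which metabelian coverings of the thrice punctured sphere have the Liouville property. They are those whose Alexander polynomial has Mahler measure one.
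\end{abstract}

\section{Introduction.}

Let $S$ be a Riemann surface of finite type, that is, a compact Riemann surface minus a finite set. Consider a connected regular covering
$$\tS\longrightarrow S=G\backslash\tS$$
with deck group $G$. The covering is called \emph{Liouville} if every bounded harmonic function on $\tS$ is constant. The problem of reading this property from $G$ goes back to Lyons and Sullivan \cite{LS}. The basic results are the following.

\begin{thm}\label{known}
\begin{enumerate}
\item A covering with non-amenable group is never Liouville \cite{LS}.
\item A nilpotent covering of a recurrent Riemannian manifold is Liouville \cite{LS}.
\item A polycyclic covering of a compact Riemannian manifold is Liouville \cite{K1}.
\end{enumerate}
\end{thm}

Amenability is not sufficient: Lyons and Sullivan give a metabelian covering of a punctured sphere which is not Liouville. This leaves two questions which, to our knowledge, have not been answered:
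\begin{enumerate}
\item Are polycyclic coverings still Liouville when $S$ has punctures?
\item Which metabelian coverings of $\C\setminus\{0,1\}$ are Liouville?
\end{enumerate}
We answer both. We first describe where the difficulty lies in each case.

\paragraph{Question 1:}
Brownian motion on $\tS$ can be replaced by a symmetric random walk on $G$. For symmetric walks with a finite first moment, the Liouville property is known on polycyclic groups \cite{K2}; see \cite{BS,EF} for other linear groups. But the winding of a Brownian excursion around a puncture has a Cauchy law, so the first moment is in general infinite \cite{GL,Gr,Hu}. The logarithms of the eigenvalues of the monodromy then fluctuate at scale $n$ after $n$ steps, instead of being $o(n)$. This is exactly the scale at which a positive entropy could appear.

\paragraph{Question 2:}
The homology covering of $\C\setminus\{0,1\}$ has group $\Z^2$, and yet it is transient \cite{LM,MS}. Hence Item 2 of theorem \ref{known} does not apply to its abelian coverings. The natural invariant of such a covering is defined as follows. Let $G$ be a finitely generated extension
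\begin{equation}\label{ext}
1\longrightarrow A\longrightarrow G\overset{\pi}{\longrightarrow}\Z^k\longrightarrow 1,\qquad A\text{ abelian}.
\end{equation}
Conjugation makes $A$ a finitely generated module over $\Lambda=\Z[x_1^{\pm1},\dots,x_k^{\pm1}]$. Let $\Delta(A)$ be the greatest common divisor of the elements of the annihilator $\Ann A$. It has the same irreducible factors as the Alexander polynomial of $A$, and it vanishes when that polynomial does. The \emph{Mahler measure} of a non-zero Laurent polynomial $f$ is
$$M(f)=\exp\int_{|x_1|=\dots=|x_k|=1}\log|f|,$$
the integral being taken for the Haar probability. We put $M(0)=\infty$.

\paragraph{The two main results.}
The answer to the first question is positive, for a wider class of groups. A \emph{global field} is a finite extension of $\Q$ or of $\mathbb F_p(t)$.

\begin{mainthm}\label{thmA}
Let $\tS\to S$ be a regular covering of a Riemann surface of finite type. Assume that its group $G$ embeds in $GL_d(K)$ for a global field $K$. Then $\tS$ is Liouville if and only if $G$ is virtually solvable. In particular, every polycyclic covering of $S$ is Liouville.
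\end{mainthm}

The second question is a special case of the next theorem.

\begin{mainthm}\label{thmB}
Let $\tS\to S$ be a regular covering of a Riemann surface of finite type, whose group is an extension \eqref{ext} with $k=2$. Then $\tS$ is Liouville if and only if the surface $A\backslash\tS$ is recurrent or $M(\Delta(A))=1$.
\end{mainthm}

\begin{maincor}\label{corC}
Let $\tS$ be a regular covering of $\C\setminus\{0,1\}$ with group $G$.
\begin{enumerate}
\item Assume that $G$ is metabelian, and let $H_1(\C\setminus\{0,1\},\Z)=\Z^2$ act on $[G,G]$ by conjugation. Then $\tS$ is Liouville if and only if $M(\Delta([G,G]))=1$.
\item Assume that $G\subset\operatorname{Aff}(\C)$, the loops around $0$ and $1$ being sent to $z\mapsto\alpha z$ and $z\mapsto\beta z+1$, with $\alpha\neq1$. Then $\tS$ is Liouville if and only if $\alpha$ and $\beta$ are both algebraic or are multiplicatively dependent.
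\end{enumerate}
\end{maincor}

For instance, $(\alpha,\beta)=(2,3)$ gives a Liouville surface, while $(2,e)$ and $(e,1+e)$ do not. So theorem \ref{thmA} already fails for $K=\Q(t)$. The next consequence was known for nilpotent coverings, see \cite{LZ}.

\begin{maincor}\label{corD}
Let $\widetilde X$ be a connected regular covering of a smooth complex quasi-projective variety. If its group is polycyclic, or more generally virtually solvable and linear over a global field, then every bounded holomorphic function on $\widetilde X$ is constant.
\end{maincor}

Our methods do not give a complete criterion when $k\geq3$. In particular we leave open the following question.

\begin{question}
Consider a covering of a punctured sphere whose group is a non-abelian subgroup of $\operatorname{Aff}(\C)$. Suppose that the multipliers form a group of rank at least $3$ and generate a field of transcendence degree $1$. Can this covering be Liouville?
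\end{question}

\paragraph{Random walks without a first moment.}
Denote by $|g|$ a word length on a finitely generated group. A probability measure $\mu$ has a \emph{weak first moment} if there is a constant $L$ such that
\begin{equation}\label{weak}
\mu\{g:|g|>r\}\leq L/r\qquad\text{for all }r>0.
\end{equation}
This property does not depend on the generating set. Theorem \ref{thmA} comes from the two following statements.

\begin{mainprop}\label{propE}
The Furstenberg--Lyons--Sullivan measure on the fundamental group of a non-compact hyperbolic surface of finite area has finite entropy and a weak first moment.
\end{mainprop}

\begin{mainthm}\label{thmF}
Let $G$ be a finitely generated virtually solvable group which is linear over a global field. Every symmetric probability measure on $G$ with finite entropy and a weak first moment has zero asymptotic entropy.
\end{mainthm}

Even for polycyclic groups, the bound $1/r$ cannot be replaced by $(\log r)^{\beta}/r$ with $\beta>1$ (remark \ref{sharp}).

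Several ideas in the proofs come from earlier work. Counting the paths whose abelian projection stays in a box is a standard tool for solvable groups, see \cite{PS,EF}. The use of a confinement event of small but fixed probability is the \emph{cautiousness} argument of \cite{EF}. We show that it still applies with Cauchy tails. The lower bound of the entropy by the range of the projected walk follows \cite{KV,Er}. For quotients of $\Lambda$, the independence which this bound requires was obtained for particular classes of polynomials in \cite{EFR,LiS}. We replace it by an entropy estimate valid whenever $M(f)>1$ (lemma \ref{mahler}). The relation between entropy and Mahler measure itself is due to \cite{LSW} for algebraic actions, and to \cite{BV} for random sums in one variable.

\paragraph{Organisation of the paper.}
Section \ref{sec2} contains three algebraic estimates. Section \ref{sec3} recalls the entropy criterion and the discretization of Brownian motion, and proves proposition \ref{propE}. Theorems \ref{thmF} and \ref{thmA} are proved in section \ref{sec4}, theorem \ref{thmB} in section \ref{sec5}, and the corollaries in section \ref{sec6}.

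\section{Counting in solvable groups.}\label{sec2}

A \emph{Euclidean cocycle} on a group $G$ is a map $b:G\to V$ to a finite-dimensional Euclidean space such that
$$b(gh)=b(g)+\rho(g)b(h)$$
for some orthogonal representation $\rho$. Given a finite symmetric generating set $\Sigma$, we denote by $W(R,N)$ the set of products $s_1\cdots s_m$, with $m\leq N$ and $s_j\in\Sigma$, such that $\|b(s_1\cdots s_j)\|\leq R$ for all $j\leq m$. We say that $G$ is \emph{narrow} if, for some $\Sigma$, $b$ and $C$,
\begin{equation}\label{narrow}
\log|W(R,N)|\leq C(R+\log N)\qquad\text{for all }R,N\geq1.
\end{equation}

\begin{lem}\label{linear}
A finitely generated virtually solvable subgroup $G$ of $GL_d(K)$, where $K$ is a global field, is narrow.
\end{lem}

\begin{proof}
By the Lie--Kolchin--Malcev theorem, after a finite extension of $K$ and a conjugation, a subgroup $G_0$ of finite index is upper triangular. Choose a non-empty finite set $\mathcal V$ of places, containing the archimedean ones, such that the entries of all elements of $G$ are integral outside $\mathcal V$. The map
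$$\lambda(g)=\big(\log|g_{ii}|_v\big)_{1\leq i\leq d,\ v\in\mathcal V}$$
is a homomorphism on $G_0$.

Let $t_1=1,t_2,\dots,t_l$ be representatives of $G_0\backslash G$, and write $t_ag=c(a,g)\,t_{a\cdot g}$ with $c(a,g)\in G_0$. Then $c(a,gh)=c(a,g)c(a\cdot g,h)$. Hence $b(g)=\big(\lambda(c(a,g))\big)_{1\leq a\leq l}$ is a Euclidean cocycle for the permutation representation $(\rho(g)w)_a=w_{a\cdot g}$.

Take a word $s_1\cdots s_m$ as in the definition of $W(R,N)$. It can be rewritten as $c_1\cdots c_m\,t_a$, where the $c_j$ belong to a fixed finite subset of $G_0$ and $c_1\cdots c_j=c(1,s_1\cdots s_j)$. In particular $\|\lambda(c_1\cdots c_j)\|\leq R$ for all $j$. An entry of $c_1\cdots c_m$ is a sum of at most $(N+d)^d$ terms
$$(c_1)_{i_0i_1}(c_2)_{i_1i_2}\cdots(c_m)_{i_{m-1}i_m},\qquad i_0\leq i_1\leq\dots\leq i_m.$$
Such a term has fewer than $d$ off-diagonal factors, and at most $d$ runs of diagonal factors. The product over a run is the quotient of diagonal entries of two partial products $c_1\cdots c_j$. Its absolute value at any $v\in\mathcal V$ is therefore at most $e^{2R}$. So the entries of $c_1\cdots c_m$ are bounded, at every $v\in\mathcal V$, by $T=C(N+d)^de^{2dR}$.

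The number of elements of $K$ which are integral outside $\mathcal V$ and bounded by $T$ on $\mathcal V$ is $T^{O(1)}$. Indeed, in a number field they have a common denominator of size $T^{O(1)}$, and one counts lattice points in a ball. In a function field they lie in the Riemann--Roch space of a divisor of degree $O(\log T)$. This gives \eqref{narrow}.
\end{proof}

From now on, we identify $\Z^k$ with the group of monomials of $\Lambda$. For $k=2$ the variables are called $x$ and $y$.

\begin{lem}\label{metab}
Let $G$ be an extension \eqref{ext} with $k=2$. If $\mathfrak q=\Ann A$ is primary for a prime ideal $\mathfrak p$ of height at least $2$, then $G$ is narrow.
\end{lem}

\begin{proof}
Take $b=\pi$, with $\rho$ trivial. Let $s,t\in G$ be lifts of $x,y$, let $c_0=tst^{-1}s^{-1}$, and let $c_1,\dots,c_l$ generate the module $A$. These elements and their inverses form $\Sigma$. Every element of $G$ can be written $a\,s^it^j$ with $a\in A$, and
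$$s^it^j\,c_\nu=(x^iy^j\cdot c_\nu)\,s^it^j,\qquad s^it^j\,s=\Big(x^i\,\frac{y^j-1}{y-1}\cdot c_0\Big)\,s^{i+1}t^j.$$
By induction on the length of the word, an element of $W(R,N)$ has $|i|,|j|\leq R$ and $a=\sum_\nu P_\nu\cdot c_\nu$. Here each $P_\nu\in\Lambda$ is supported in $[-R,R]^2$, and the absolute values of its coefficients have sum at most $NR$. It remains to count the classes of such polynomials modulo $\mathfrak q$.

Assume first that $\mathfrak p\cap\Z=0$. Then $\Lambda/\mathfrak q$ is torsion free, so it embeds in $\Q\otimes\Lambda/\mathfrak q$. This algebra is finite-dimensional because $\mathfrak p$ has height at least $2$. In a fixed basis, the coordinates of our polynomials have a common denominator of size $e^{O(R)}$, and they are bounded by $NR\,e^{O(R)}$. This gives \eqref{narrow}.

Assume now that $\mathfrak p$ contains a prime number $p$. It also contains some $g\notin p\Lambda$, and $\mathfrak q$ contains $p^e$ and $g^e$ for some $e$. Let $B_R$ be the group of Laurent polynomials over $\Z/p^e\Z$ supported in $[-R,R]^2$. Multiplication by $g^e$ is injective on $(\Z/p^e\Z)[x^{\pm1},y^{\pm1}]$, since it is injective modulo $p$. For a fixed $R_0$, it sends $B_{R-R_0}$ into $B_R$. So there are at most $|B_R|/|B_{R-R_0}|=e^{O(R)}$ classes.
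\end{proof}

The last lemma is a bound in the opposite direction. The Mahler measure is multiplicative, and every real Laurent polynomial $P\neq0$ satisfies
\begin{equation}\label{jensen}
|\text{leading coefficient of }P|\ \leq\ M(P)\ \leq\ \|P\|.
\end{equation}
Here the monomials are ordered lexicographically, and $\|P\|$ is the Euclidean norm of the vector of coefficients. The first inequality is Jensen's formula, applied in one variable after the other. The second follows from the concavity of the logarithm and Parseval's identity. We denote by $H$ the Shannon entropy.

\begin{lem}\label{mahler}
Let $f\in\Lambda$ be non-zero, with $M(f)>1$. There is $c_f>0$ with the following property. For every finite set $F$ of monomials, and independent variables $(\xi_u)_{u\in F}$ uniform on $\{0,1\}$,
$$H\Big(\sum_{u\in F}\xi_u\,u \bmod f\Big)\geq c_f|F|.$$
\end{lem}

\begin{proof}
Put $M=M(f)$, and let $\mathcal L\subset\Z^F$ be the lattice of the elements of $f\Lambda$ supported in $F$. Choose a basis $fP_1,\dots,fP_m$ of $\mathcal L$ in echelon form, so that the leading monomials of the $P_i\in\Lambda$ are strictly increasing. We have $m\leq|F|$. The Gram--Schmidt vectors of this basis are of the form
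$$e_i=f\cdot\Big(P_i+\sum_{j<i}t_{ij}P_j\Big),\qquad t_{ij}\in\R.$$
The leading coefficient of the second factor is that of $P_i$, which is a non-zero integer. By \eqref{jensen}, $\|e_i\|\geq M$.

For $0<q<1$, put $\vartheta(q)=\sum_{n\in\Z}q^{n^2}$. By Poisson summation, the function $t\mapsto\sum_nq^{(n+t)^2}$ has positive Fourier coefficients, so it is bounded by $\vartheta(q)$. A vector $\ell=\sum n_ifP_i$ of $\mathcal L$ can be written $\sum(n_i+\theta_i)e_i$, where $\theta_i$ depends only on $n_{i+1},\dots,n_m$. Summing over $n_1$, then over $n_2$, and so on, we get
\begin{equation}\label{theta}
\sum_{\ell\in\mathcal L}q^{\|\ell\|^2}\leq\vartheta\big(q^{M^2}\big)^{m}\leq\vartheta\big(q^{M^2}\big)^{|F|}.
\end{equation}

Let $Y$ have the law $\Prob(Y=n)=q^{n^2}/\vartheta(q)$, with $q$ fixed so small that $\E Y^2\leq1/2$. Since $|\sin n\theta|\leq|n||\sin\theta|$,
$$\E e^{2i\pi Yt}=1-2\,\E\sin^2(\pi Yt)\geq\cos^2(\pi t).$$
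Let $Z$ be the random sum of the statement, $Z'$ an independent copy of $Z$, and $(Y_u)_{u\in F}$ independent copies of $Y$. We apply Fourier inversion on the compact group of characters $\chi:\Lambda/f\Lambda\to\R/\Z$, and then \eqref{theta}:
\begin{align*}
\Prob(Z=Z')&=\int\prod_{u\in F}\cos^2(\pi\chi(u))\,d\chi\ \leq\ \int\prod_{u\in F}\E e^{2i\pi Y_u\chi(u)}\,d\chi\\
&=\Prob\big((Y_u)_{u\in F}\in\mathcal L\big)\ \leq\ \Big(\vartheta\big(q^{M^2}\big)/\vartheta(q)\Big)^{|F|}.
\end{align*}
Finally $H(Z)\geq-\log\Prob(Z=Z')$ by concavity, and $\vartheta(q^{M^2})<\vartheta(q)$ because $M>1$.
\end{proof}

\section{The probabilistic tools.}\label{sec3}

\paragraph{Entropy.}
Let $\mu$ be a probability measure of finite entropy on a countable group $G$. Let $X_n=g_1\cdots g_n$, where the $g_j$ are independent with law $\mu$. The \emph{asymptotic entropy} is $h(\mu)=\lim H(X_n)/n$. A function $u$ on $G$ is $\mu$-harmonic if $u(g)=\sum_{g'}u(gg')\mu(g')$.

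\begin{thm}[\cite{De,KV}]\label{entropy}
Almost surely, $-\frac1n\log\mu^{*n}(X_n)\to h(\mu)$. If $\mu$ has full support, then $h(\mu)=0$ if and only if all bounded $\mu$-harmonic functions are constant.
\end{thm}

For finite sets $W_n\subset G$ and any $\delta>0$, the first assertion gives $\Prob(X_n\in W_n)\leq o(1)+|W_n|e^{-n(h(\mu)-\delta)}$. Consequently:
\begin{equation}\label{criterion}
\liminf_{n\to\infty}\Prob(X_n\in W_n)>0\quad\Longrightarrow\quad h(\mu)\leq\liminf_{n\to\infty}\frac{\log|W_n|}{n}.
\end{equation}

\paragraph{Discretization.}
Removing three more points from $S$ removes a discrete set from each of its coverings. This changes neither the deck group, nor the bounded harmonic functions, nor recurrence. So we may assume that $S=\Gamma\backslash\Hyp$ is a non-compact hyperbolic surface of finite area.

Fix $o\in\Hyp$ and $\delta>0$ such that the closed discs $\overline D(\gamma o,2\delta)$, $\gamma\in\Gamma$, are disjoint. Let $B_t$ be a Brownian motion starting at $o$, and wait until it leaves $D(o,2\delta)$. From then on, a \emph{trial with label $\gamma$} starts when $B_t$ hits a disc $\overline D(\gamma o,\delta)$, and ends when it next leaves $D(\gamma o,2\delta)$. The $n$-th trial is \emph{accepted} if $\alpha_n<\kappa_n$. Here the $\alpha_n$ are independent uniform variables on $[0,1]$, independent of $B$. The number $\kappa_n$ is the normalized quotient of Poisson kernels defined in \cite{LS}. It depends only on the endpoints of the trial, and it lies in $[\kappa,1]$ for a constant $\kappa>0$. The \emph{Furstenberg--Lyons--Sullivan measure} $\mu$ is the law of the first accepted label. It has full support in $\Gamma$.

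\begin{thm}\label{FLS}
\begin{enumerate}
\item The successive accepted labels form a random walk with law $\mu$ \cite{LS}.
\item The measure $\mu$ is symmetric \cite{BL}.
\item Restriction to $\Gamma o$ is a $\Gamma$-equivariant bijection from the bounded harmonic functions on $\Hyp$ to the bounded $\mu$-harmonic functions on $\Gamma$ \cite{LS,K3}.
\end{enumerate}
\end{thm}

Let $\tS$ be a regular covering with group $G$, and let $\mu_G$ be the image of $\mu$ under $\Gamma\to G$. Finite entropy and \eqref{weak} pass to such images. Once proposition \ref{propE} is proved, theorems \ref{entropy} and \ref{FLS} therefore give:
\begin{equation}\label{equiv}
\tS\text{ is Liouville}\quad\Longleftrightarrow\quad h(\mu_G)=0.
\end{equation}
Moreover, the ending times of the trials tend to infinity. So Item 1 of theorem \ref{FLS} gives:
\begin{equation}\label{rec}
\text{if the walk with law $\mu_G$ is recurrent, then $\tS$ is recurrent.}
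\end{equation}

\paragraph{Proof of proposition \ref{propE}.}
We cut the path into bounded moves and cusp excursions. This decomposition, with the Cauchy law of the windings, is used in \cite{Gr} and \cite[Section 3]{Hu} to estimate the length of the Brownian word.

Choose horocyclic neighbourhoods $D_i$ of the punctures, whose closures are disjoint and avoid the image of $\overline D(o,2\delta)$. Choose strictly smaller ones $D_i'\subset D_i$. Define stopping times by $\tau_0=0$ and the following rule.
\begin{itemize}
\item If $B_{\tau_{j-1}}$ lies over some $D_i'$, then $\tau_j$ is the next time at which the projection of $B$ leaves $D_i$. We call this a \emph{cusp stage}.
\item Otherwise, $\tau_j$ is the next time at which $B$ is at distance $1$ from $B_{\tau_{j-1}}$.
\end{itemize}
All the points $B_{\tau_j}$ lie over a fixed compact subset of $S$, and two consecutive ones are at distance at least some $\delta_0>0$. Fix a compact set $Q\subset\Hyp$ containing $o$, whose translates cover the preimage of this compact subset. Choose $\gamma_j\in\Gamma$, as a function of $B_{\tau_j}$, such that $B_{\tau_j}\in\gamma_jQ$ and $\gamma_0=1$. Let $\mathcal F_j$ be generated by the path up to $\tau_j$ and by the $\alpha_n$ of the trials which have ended by then.

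Let $p_i$ generate the stabilizer of a lift of $D_i$. By compactness, there is a finite set $E\subset\Gamma$, containing $1$, such that every increment has the form
$$\gamma_{j-1}^{-1}\gamma_j=e\,p_i^{k_j}\,e',\qquad e,e'\in E.$$
In a cusp stage, $|k_j|$ exceeds the absolute value of the winding number around the puncture by at most a constant. In the other stages, $k_j=0$.

Let $z$ be a conformal coordinate from $D_i$ onto the punctured unit disc. During a cusp stage, $\log z$ is a time-changed planar Brownian motion. It starts at bounded distance from the imaginary axis and is stopped on this axis. So the winding has a Cauchy law with bounded parameter, and
\begin{equation}\label{cauchy}
\Prob\big(|k_j|>r\mid\mathcal F_{j-1}\big)\leq C/r\qquad\text{for all }r>0.
\end{equation}

Let $T$ be the ending time of the first accepted trial, $X$ its label, and $J=\min\{j:\tau_j\geq T\}$. Note that $\{J\geq j\}\in\mathcal F_{j-1}$. The point $B_T$ lies over no $\overline{D_i}$, so the $J$-th stage is not a cusp stage. After enlarging $E$, we have $X\in\gamma_{J-1}E$. Hence $X$ is a product of $J$ factors $e\,p_i^{k_j}e'$, with $k_J=0$.

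We claim that $\Prob(J\geq j)$ decreases exponentially. From any point of $Q$, one can draw a curve of bounded speed, defined on $[0,1]$, which leaves the union of the discs $\overline D(\gamma o,2\delta)$, goes to the centre of one of them, and leaves again. By the support theorem and the compactness of $Q$, Brownian motion follows such a curve closely with probability at least some $p_0>0$. On this event a trial ends. Moreover, fewer than $m$ stages are completed, for a fixed $m$, since each stage moves the point by at least $\delta_0$. The first trial to end is accepted as soon as its variable $\alpha_n$ is less than $\kappa$. Thus $\Prob(J>j+m\mid\mathcal F_j)\leq1-\kappa p_0$, which proves the claim.

Put $\ell_j=C(1+|k_j|)$, with $C$ so large that $|X|\leq\sum_{j\leq J}\ell_j$. By \eqref{cauchy}, we have $\E[\min(\ell_j,r)^2\mid\mathcal F_{j-1}]\leq C'r$. The triangle inequality in $L^2$ gives
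\begin{align*}
r\,\Prob(|X|>r)^{1/2}&\leq\big\|\min(|X|,r)\big\|_{2}\leq\sum_{j\geq1}\big\|\mathbf 1_{J\geq j}\min(\ell_j,r)\big\|_2\\
&\leq\sqrt{C'r}\,\sum_{j\geq1}\Prob(J\geq j)^{1/2}.
\end{align*}
The last sum is finite, so \eqref{weak} holds.

To bound the entropy, give the mass $c(1+|k|)^{-2}$ to each expression $e\,p_i^ke'$. Choose $c$ so that the resulting measure $w$ on $\Gamma$ has total mass $1/2$. Then $\nu=\sum_{n\geq1}w^{*n}$ is a probability measure, and $\nu(X)\geq\prod_{j\leq J}c(1+|k_j|)^{-2}$. By Gibbs' inequality and \eqref{cauchy},
$$H(\mu)\leq-\E\log\nu(X)\leq\sum_{j\geq1}\E\Big[\mathbf 1_{J\geq j}\log\frac{(1+|k_j|)^2}{c}\Big]\leq C''\,\E J<\infty.$$
This proves the proposition. \qed

\section{Proof of theorems \ref{thmF} and \ref{thmA}.}\label{sec4}

By lemma \ref{linear}, theorem \ref{thmF} is a special case of the following statement.

\begin{prop}\label{zero}
Let $\mu$ be a symmetric probability measure on a narrow group, with finite entropy and a weak first moment. Then $h(\mu)=0$.
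\end{prop}

The idea is to forbid the jumps longer than $\eta n$ during the first $n$ steps. This has a probability bounded below as $n\to\infty$, and it confines the cocycle. We take $\Sigma$, $b$, $\rho$ as in \eqref{narrow}, and we measure lengths with $\Sigma$. Then $\|b(g)\|\leq C_0|g|$ for a constant $C_0$. Let $\mu_r$ be the measure $\mu$ conditioned on $\{|g|\leq r\}$. It is still symmetric.

\begin{lem}\label{doob}
There is a constant $C_1$ such that, for all large $r$ and all $n\geq1$, the walk with law $\mu_r$ satisfies
$$\E\max_{j\leq n}\|b(X_j)\|^2\leq C_1\,nr.$$
\end{lem}

\begin{proof}
By \eqref{weak}, we have $\sum_{|g|\leq r}|g|^2\mu(g)\leq2Lr$. Therefore
\begin{equation}\label{second}
\sum_g\|b(g)\|^2\mu_r(g)=O(r).
\end{equation}
Put $m_r=\sum_g\mu_r(g)b(g)$ and $P_r=\sum_g\mu_r(g)\rho(g)$. Let $V_0$ be the space of vectors fixed by $\rho(\operatorname{supp}\mu)$. Since $b(g^{-1})=-\rho(g)^{-1}b(g)$, the symmetry of $\mu_r$ gives $m_r\in V_0^\perp$.

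The operator $P_r$ is self-adjoint and preserves $V_0^\perp$. For $r\geq r_0$,
$$\langle(1-P_r)w,w\rangle=\frac12\sum_g\mu_r(g)\|w-\rho(g)w\|^2\geq\frac12\sum_{|g|\leq r_0}\mu(g)\|w-\rho(g)w\|^2.$$
As $V$ has finite dimension, the right-hand side is positive definite on $V_0^\perp$ for some fixed $r_0$. So the equation $(1-P_r)v=m_r$ has a solution with $\|v\|=O(\|m_r\|)$. By \eqref{second}, $\|v\|=O(\sqrt r)$.

The process $Z_j=b(X_j)+\rho(X_j)v-v$ starts at $0$ and has increments
$$Z_j-Z_{j-1}=\rho(X_{j-1})\big(b(g_j)+\rho(g_j)v-v\big).$$
Their conditional mean is $\rho(X_{j-1})(m_r+P_rv-v)=0$, and their second moment is $O(r)$. Doob's inequality gives $\E\max_{j\leq n}\|Z_j\|^2=O(nr)$. We conclude with $\|b(X_j)-Z_j\|\leq2\|v\|$.
\end{proof}

\begin{proof}[Proof of proposition \ref{zero}]
Fix $0<\varepsilon<1$, and choose $0<\eta\leq\varepsilon$ with $C_1\eta\leq\varepsilon^2/2$. For the walk with law $\mu$, consider the events
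$$E_n=\Big\{\max_{j\leq n}|g_j|\leq\eta n\Big\},\qquad E_n'=\Big\{\max_{j\leq n}\|b(X_j)\|\leq\varepsilon n\Big\}.$$
For large $n$, we have $\Prob(E_n)\geq(1-L/(\eta n))^n$. Conditionally on $E_n$, the first $n$ increments are independent with law $\mu_{\eta n}$. By lemma \ref{doob} and Markov's inequality, $\Prob(E_n'\mid E_n)\geq1/2$. Hence
$$\liminf_{n\to\infty}\Prob(E_n\cap E_n')\geq\tfrac12e^{-L/\eta}>0.$$

On $E_n\cap E_n'$, replace each $g_j$ by a shortest word. This writes $X_n$ as a word of length at most $n^2$, all of whose prefixes satisfy $\|b\|\leq\varepsilon n+C_0\eta n$. So $X_n\in W\big((1+C_0)\varepsilon n,\,n^2\big)$. By \eqref{criterion} and \eqref{narrow},
$$h(\mu)\leq C(1+C_0)\,\varepsilon.$$
The constants $C$ and $C_0$ do not depend on $\varepsilon$, so $h(\mu)=0$.
\end{proof}

\paragraph{End of the proof of theorem \ref{thmA}.}
The group $G$ is finitely generated. If it is virtually solvable, then theorem \ref{thmF} applies to $\mu_G$, by proposition \ref{propE} and theorem \ref{FLS}. So $\tS$ is Liouville by \eqref{equiv}. Otherwise, $G$ contains a non-abelian free group by the Tits alternative, and Item 1 of theorem \ref{known} applies. Finally, every polycyclic group embeds in some $GL_d(\Z)$ by the Auslander--Swan theorem. \qed

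\section{Proof of theorem \ref{thmB}.}\label{sec5}

We begin with a lower bound, which holds for every $k$.

\begin{prop}\label{positive}
Let $G$ be an extension \eqref{ext}. Let $c\in A$ satisfy $\Ann c\subset f\Lambda$, where $f\neq0$ and $M(f)>1$. Let $\mu$ be a probability measure of finite entropy on $G$ with $\mu(1)>0$ and $\mu(c)>0$. If the walk $\pi(X_n)$ is transient, then $h(\mu)>0$.
\end{prop}

\begin{proof}
For some $p>0$, we can write $\mu=p\cdot\frac12(\delta_1+\delta_c)+(1-p)\mu'$ with $\mu'$ a probability measure. So each step is, with probability $p$, a \emph{coin step} $c^{\xi_j}$ with $\xi_j$ uniform on $\{0,1\}$. Otherwise it has law $\mu'$.

Condition on the set $I\subset\{1,\dots,n\}$ of coin steps and on the values of the other steps. This determines all the monomials $u_j=\pi(X_{j-1})$, $j\leq n$, and the product $X_n'$ of the other steps. Moving the coin steps to the left, we get
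$$X_n=\Big(\sum_{j\in I}\xi_ju_j\cdot c\Big)\,X_n'.$$
Since $\Ann c\subset f\Lambda$, the element $X_n$ then determines $\sum_{j\in I}\xi_ju_j$ modulo $f$. Let $F_n=\{u_j:j\in I\}$. Condition further on all the coins except the first one used at each point of $F_n$. Conditioning does not increase entropy, so lemma \ref{mahler} gives
$$H(X_n)\geq c_f\,\E|F_n|.$$

Let $\theta>0$ be the probability that the projected walk never returns to its starting point. Counting last visits, we see that $\{u_1,\dots,u_n\}$ has expected cardinality at least $\theta n$. The step following a first visit is a coin step with probability $p$. Hence $\E|F_n|\geq p\theta n$, and $h(\mu)\geq c_fp\theta$.
\end{proof}

\begin{rem}\label{sharp}
Take $k=1$, $f=x^2-3x+1$ and the polycyclic group $G=(\Lambda/f\Lambda)\rtimes\langle s\rangle$. Let $c$ be the class of the constant polynomial $1$. Let $\mu$ be a symmetric measure charging exactly $c^{\pm1}$ and the powers of $s$, with $\mu(s^j)\asymp(\log|j|)^\beta/j^2$ for $|j|\geq2$, where $\beta>1$. Then $\mu$ has finite entropy, and $\mu\{|g|>r\}=O((\log r)^\beta/r)$. The characteristic function $\varphi$ of its projection satisfies $1-\varphi(t)\geq \mathrm{const}\cdot|t|(\log1/|t|)^\beta$ near $0$. So the projected walk is transient by the Chung--Fuchs criterion, and $h(\mu)>0$.
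\end{rem}

\paragraph{End of the proof of theorem \ref{thmB}.}
If $A\backslash\tS$ is recurrent, then $\tS$ is Liouville by Item 2 of theorem \ref{known}. Assume that $A\backslash\tS$ is transient, and write $\Delta=\Delta(A)$. By \eqref{jensen}, $M(\Delta)\geq1$.

\begin{description}
\item[First case: $M(\Delta)>1$.]
There is an irreducible $f\in\Lambda$ with $M(f)>1$ and $\Ann A\subset f\Lambda$. Indeed, take a suitable factor of $\Delta$ if $\Delta\neq0$, and $f=2$ if $\Delta=0$. The ideal $\Ann A$ is the intersection of the annihilators of finitely many generators of $A$. As $f\Lambda$ is prime, one of these generators $c$ satisfies $\Ann c\subset f\Lambda$.

The measure $\mu_G$ has full support and finite entropy. Its projection to $\Z^2$ is transient by \eqref{rec}. So $h(\mu_G)>0$ by proposition \ref{positive}, and $\tS$ is not Liouville by \eqref{equiv}.

\item[Second case: $M(\Delta)=1$.]
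Take a primary decomposition $0=A_1\cap\dots\cap A_l$ in the module $A$. The annihilator of $A/A_i$ is primary for a prime ideal $\mathfrak p_i\supset\Ann A$. We have $\mathfrak p_i\neq0$, because $\Delta\neq0$. The $A_i$ are normal in $G$, and we put $G_i=G/A_i$. The group $G$ embeds in $\Z^2\times\prod_iG_i$. Entropy is subadditive, and the asymptotic entropy vanishes on $\Z^2$. Hence
$$h(\mu_G)\leq\sum_i h(\mu_{G_i}),$$
and it is enough to show that each term is zero.

If $\mathfrak p_i$ has height at least $2$, this follows from lemma \ref{metab} and proposition \ref{zero}.

If $\mathfrak p_i$ has height $1$, it is generated by an irreducible factor $f$ of $\Delta$, and $M(f)=1$. We use Kronecker's theorem in several variables \cite{Bo}: \emph{an irreducible element of $\Lambda$ has Mahler measure $1$ if and only if it divides $v-1$ for some monomial $v\neq1$.} It follows that a power of $v-1$ annihilates $A/A_i$. So the preimage of $\langle v\rangle$ in $G_i$ is a nilpotent normal subgroup.

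The quotient by this subgroup is $\Z^2/\langle v\rangle\simeq\Z\times\Z/m\Z$ for some $m\geq1$. The image of $\mu$ on $\Z$ is symmetric and has a weak first moment. Its characteristic function therefore satisfies $0\leq1-\varphi(t)\leq C|t|$. By the Chung--Fuchs criterion, the walk is recurrent on $\Z$, and hence on $\Z\times\Z/m\Z$. By \eqref{rec}, the corresponding covering of $S$ is recurrent. So the covering with group $G_i$ is a nilpotent covering of a recurrent surface. It is Liouville by theorem \ref{known}, and $h(\mu_{G_i})=0$ by \eqref{equiv}. \qed
\end{description}

\section{Proof of corollaries \ref{corC} and \ref{corD}.}\label{sec6}

\paragraph{Proof of corollary \ref{corC}.}
Let $\widehat G$ be the image of $\pi_1(\C\setminus\{0,1\})$ in $G\times\Z^2$. It is an extension of $\Z^2$ by $A=[G,G]$. The intermediate covering with group $\Z^2$ is the homology covering, which is transient \cite{LM,MS}. By theorem \ref{thmB}, the covering with group $\widehat G$ is Liouville if and only if $M(\Delta(A))=1$.

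If $\Z^2\to G/A$ is injective, then $\widehat G\simeq G$ and Item 1 follows. Otherwise, some monomial $v\neq1$ acts trivially on $A$. Then $\Delta(A)$ divides $v-1$, so $M(\Delta(A))=1$. The covering with group $\widehat G$ is then Liouville, and so is its quotient $\tS$. This proves Item 1.

In Item 2, the commutator of the two generators is the translation by $\alpha-1\neq0$. Hence $\Ann A$ is the prime ideal $\mathfrak p=\{P\in\Lambda:P(\alpha,\beta)=0\}$. If $\alpha$ and $\beta$ are algebraic, then $\mathfrak p$ has height $2$, and $\Delta(A)=1$. If they are multiplicatively dependent, then $\Delta(A)$ divides $v-1$ for a monomial $v\neq1$. In the remaining case, either $\mathfrak p=0$, or $\mathfrak p=f\Lambda$ for an irreducible $f$ which divides no such $v-1$. Then $M(\Delta(A))>1$ by Kronecker's theorem. We conclude by Item 1. \qed

\paragraph{Proof of corollary \ref{corD}.}
Let $X$ be the base, $G$ the deck group, and $u$ a bounded holomorphic function on $\widetilde X$. By the Lefschetz theorem for quasi-projective varieties \cite{GM}, a general linear section $S\subset X$ of dimension one is a smooth connected curve, and $\pi_1(S)\to\pi_1(X)$ is onto. So the preimage of $S$ in $\widetilde X$ is a connected covering of $S$ with group $G$. By theorem \ref{thmA}, $u$ is constant on it.

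The union of these curves is dense in $X$. By continuity, $u$ is $G$-invariant, so it descends to a bounded holomorphic function on $X$. This function extends to a smooth compactification of $X$, and hence it is constant. \qed

\end{document}
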